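\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Op}{\mathrm{Op}}

\title{Global Classical Solutions to Quadratic Quasilinear Klein--Gordon Equations Outside of a Star-Shaped Obstacle in Two and More Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global existence and scattering of small solutions to the Dirichlet problem for quasilinear Klein--Gordon equations outside of a star-shaped obstacle, in every space dimension $n\geq2$. The quadratic part of the nonlinearity is arbitrary, and no symmetry is assumed. This extends to exterior domains the global existence theorems of Klainerman and Shatah and their two-dimensional counterpart. The proof combines estimates for the unknown function in which the source is measured in $L^2$ in time, KSS estimates, and a normal form that loses no derivatives.
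\end{abstract}

\noindent{\bf 2020 MR Subject Classification} 35L20; 35L70; 35L72; 35B40.

\section{Introduction and Main Result}

The subject of this paper is the initial-boundary value problem
\begin{equation}\label{KG}
\begin{cases}
\Box u+u=F(u,\p u,\p\nabla u), & (t,x)\in\R^+\times\D,\quad \D=\R^n\setminus\K,\\
u|_{\p\K}=0,\\
t=0:\ u=u_0,\ u_t=u_1.
\end{cases}
\end{equation}
Here $n\geq2$, $\Box=\p_t^2-\Delta$, $\p=(\p_0,\dots,\p_n)=(\p_t,\nabla)$, and $u$ is real valued. The obstacle $\K$ is the closure of a bounded smooth domain containing the origin. It is star-shaped, so its outward unit normal $\mathbf n$ satisfies $x\cdot\mathbf n\geq0$. Repeated Greek indices are summed from $0$ to $n$, and Latin ones from $1$ to $n$. The nonlinearity is
\begin{equation}\label{F1}
F=h^{\mu\nu}(u,\p u)\p_\mu\p_\nu u+H(u,\p u),
\end{equation}
where $h^{\mu\nu}$ and $H$ are real and smooth near the origin, and
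\begin{equation}\label{F2}
h^{\mu\nu}=h^{\nu\mu},\quad h^{00}=0,\quad h^{\mu\nu}(0,0)=0,\quad H=O(|u|^2+|\p u|^2).
\end{equation}
The condition $h^{00}=0$ can always be arranged by dividing the equation by $1-h^{00}$. We ask whether small data give global classical solutions.

We first recall what is known without an obstacle. For $n\geq5$, global existence follows from linear decay and energy estimates; see Klainerman and Ponce \cite{KP}. The dimensions $n=3,4$ were settled in 1985 by Klainerman \cite{Kl}, using Lorentz vector fields, and by Shatah \cite{Sh}, using normal forms. For $n=2$, global existence is due to Simon and Taflin \cite{SiT} and Ozawa, Tsutaya and Tsutsumi \cite{OTT}; see Delort, Fang and Xue \cite{DFX} for quasilinear systems. For $n=1$ small solutions may blow up \cite[Section 7.8]{Ho2}. Data of low regularity in three dimensions were recently studied by Xu and Zhou \cite{XZ}.

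In exterior domains, the massless equation has a well developed theory. We mention Shibata and Tsutsumi \cite{ST1}, Keel, Smith and Sogge \cite{KSS1,KSS2}, Metcalfe and Sogge \cite{MS}, Zha and Zhou \cite{ZZ}, and, in two dimensions, Ding, Hou and Yin \cite{DHY} and Hou and Yin \cite{HY}. To our knowledge, global existence for \eqref{KG} with general quadratic $F$ and without symmetry has remained open in the dimensions $n=2,3,4$. These dimensions are the point of this paper. We claim no novelty for high dimensions or for radial solutions outside of a ball.

Both methods used for the Cauchy problem meet difficulties at the boundary. The Lorentz boosts destroy the boundary condition and have coefficients of size $t$ there. Normal forms rely on the conservation of momentum, which fails under reflection. If one cuts the solution off away from $\K$, a commutator appears which is linear in the solution. When $n=2$ there are two more difficulties: the decay rate $t^{-1}$ is not integrable, and the free resolvent has a logarithmic singularity at the bottom of the spectrum.

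Our starting point is the idea by which Zha and Zhou \cite{ZZ} obtained the lifespan bound $\exp(c\varepsilon^{-2})$ for quasilinear wave equations outside of an obstacle in $\R^4$. They estimate the unknown function itself, in $L^\infty_tL^2_x$ and in weighted $L^2_{t,x}$, by a norm of the source that is $L^1$ in the radial variable and \emph{$L^2$ in time}. The cutoff commutator is then controlled by the weighted space-time estimates of Keel, Smith and Sogge (KSS estimates), and only translations and rotations are needed. We prove Klein--Gordon versions of their two estimates, in adjoint form, in Lemmas \ref{hom} and \ref{loc}. We then observe that such estimates fit with normal forms. After a normal form is applied to the cut-off solution, every error contains two factors that are square integrable in time, including the errors caused by the obstacle. No pointwise decay rate is required.

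Several other ingredients are borrowed. The normal form is Shatah's \cite{Sh}. Versions of it that avoid a loss of derivatives were developed, for other problems, in \cite{De,IP,HITW}. For $n=2$, Lemma \ref{hom} is a weak form of an estimate of Kato and Ozawa \cite{KO}, and our proof follows the strategy of Tao \cite{Ta}. The cutoff argument goes back to \cite{ST1,SS}, and the multiplier method to \cite{Mo,MS}. The main new steps are the two-dimensional case of Lemma \ref{loc} and the trilinear estimate in Lemma \ref{tri}, which applies to the energy and KSS estimates simultaneously.

Let $\Omega=x_1\p_2-x_2\p_1$. We use the vector fields
\begin{equation}
Z=(\p_t,\bar Z),\qquad \bar Z=\nabla\ \text{ if } n\geq3,\qquad \bar Z=(\nabla,\Omega)\ \text{ if } n=2.
\end{equation}
The equation determines every $\p_t^ju(0,\cdot)$ from $u_0,u_1$. The data are called compatible if all these functions vanish on $\p\K$. Our result is as follows.

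\begin{theorem}\label{main}
Let $n\geq2$, let $\K$ be as above, and let $F$ satisfy \eqref{F1} and \eqref{F2}. There are an integer $N=N(n)$ and constants $\varepsilon_0,C>0$, depending only on $n,\K,F$, with the following property. Suppose that $u_0,u_1\in C^\infty(\overline\D)$ are compatible, have bounded support, and satisfy
\begin{equation}
\varepsilon:=\sum_{|\alpha|\leq N}\big(\|\bar Z^\alpha u_0\|_{H^1(\D)}+\|\bar Z^\alpha u_1\|_{L^2(\D)}\big)\leq\varepsilon_0.
\end{equation}
Then \eqref{KG} has a unique solution $u\in C^\infty([0,\infty)\times\overline\D)$, and
\begin{equation}\label{bound}
\sum_{|\alpha|\leq N}\sup_{t\geq0}\|(Z^\alpha u,\p Z^\alpha u)(t)\|_{L^2(\D)}
+\sum_{|\alpha|\leq 3N/4}\|Z^\alpha u\|_{L^2(\R^+;L^\infty(\D))}\leq C\varepsilon.
\end{equation}
Moreover, there is a finite energy solution $u_+$ of $\Box u_++u_+=0$ on $\R^{1+n}$ such that
\begin{equation}\label{scat}
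\lim_{t\to\infty}\big(\|(u-u_+)(t)\|_{H^1(\D)}+\|\p_t(u-u_+)(t)\|_{L^2(\D)}\big)=0.
\end{equation}
\end{theorem}

\begin{remark}
The constants do not depend on the support of the data. In particular, for $n\geq3$ only an unweighted Sobolev norm has to be small.
\end{remark}

Section 2 fixes the notation. Section 3 contains the estimates in Minkowski space-time, and Section 4 those outside of the obstacle. Theorem \ref{main} is proved in Section 5.

\section{Some Notations}

We write $r=|x|$, $\jb x=(1+|x|^2)^{1/2}$ and $\Lambda=(1-\Delta)^{1/2}$. The expression $\|Z^{\leq j}w\|$ means $\sum_{|\alpha|\leq j}\|Z^\alpha w\|$, and likewise for $\p$ and $\nabla$. The fields $Z$ commute with $\Box$, and their mutual commutators are constant linear combinations of $\p_1,\dots,\p_n$. We abbreviate $L^p_tL^q_x$ to $L^pL^q$. Implicit constants never depend on the length of the time interval.

For a function on $[0,T]\times\D$ or $[0,T]\times\R^n$, set
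\begin{align}
\|w\|_\E={}&\|\p^{\leq1}w\|_{L^\infty L^2}+\|\jb x^{-3/4}\nabla w\|_{L^2L^2}\nonumber\\
&+\|\jb x^{-2}\p^{\leq1}w\|_{L^2L^2}+\delta_{n2}\|\jb x^{-3/2}\Omega w\|_{L^2L^2},
\end{align}
where $\delta_{n2}$ is $1$ if $n=2$ and $0$ otherwise.

Fix $R\geq1$ with $\K\subset\{r<R\}$, and let $\D_\rho=\D\cap\{r<\rho\}$. Fix smooth radial functions $\chi_0$ and $\chi$ with
\[
\chi_0=0\ \ (r\leq R),\quad\chi_0=1\ \ (r\geq R+1),\qquad
\chi=0\ \ (r\leq R+1),\quad\chi=1\ \ (r\geq R+2).
\]
For a large integer $s_0=s_0(n)\geq n$, put
\begin{equation}
\mathcal R=(1-\Delta)^{s_0}\ \text{ if } n\geq3,\qquad \mathcal R=(1-\Delta-\Omega^2)^{s_0}\ \text{ if } n=2.
\end{equation}
This is a real self-adjoint polynomial in $Z$ that commutes with $\Lambda$. By Sobolev embedding, $\mathcal R^{-1}$ maps $L^2(\R^n)$ to $L^\infty(\R^n)$.

Let $S^m=S^m_{1,0}$ be the usual symbol class, and let $\Op(a)=a(x,D)$. We use the following facts \cite[Section 18.1]{Ho1}. If $a\in S^m$ and $b\in S^{m'}$, then $\Op(a)$ maps $H^m$ to $L^2$, and
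\begin{equation}\label{calc}
\Op(a)\Op(b)-\Op(ab)\in\Op\, S^{m+m'-1},\qquad\Op(a)^*-\Op(\bar a)\in\Op\, S^{m-1}.
\end{equation}
The corresponding bounds are linear in finitely many seminorms of each symbol. Fourier multipliers in $S^m$ also map $\jb x^sH^{j+m}$ to $\jb x^sH^j$ for all $s,j$. The letter $d$ denotes a large integer depending only on $n$, with $d\geq2s_0+2$. It is fixed by the finitely many applications of this calculus in Section 3.

\section{$L^2_tL^\infty_x$ Estimates and Normal Forms in Minkowski Space-time $\R^{1+n}$}

\subsection{Maximal Estimates}

This subsection is needed only for $n=2$. Let $\tau$ be the variable dual to $t$, and set $k=|\tau^2-1|^{1/2}$. A function of $\tau$ acts on functions of $t$ as a Fourier multiplier. Fix a smooth function $\zeta$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator in $t$.

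We call a function $m$ on $(0,\infty)$ \emph{admissible with constant $A$} if
\begin{equation}
m(z)=\sum_\pm e^{\pm iz}b_\pm(z),\qquad |z^jb_\pm^{(j)}(z)|\leq A\min(z^{1/2},z^{-1/2}),\quad j=0,1,2.
\end{equation}

\begin{Lemma}\label{max}
(Maximal Estimates) Let $g\in L^2(\R)$.

{\rm(i)} We have $\sup_{\rho\geq1}|\zeta(\rho k)g|\lesssim\mathcal Mg$.

{\rm(ii)} If $\int_0^\infty(|m|^2+|zm'|^2)\frac{dz}z\leq A^2$, then $\|\sup_{\rho>0}|m(\rho k)g|\|_{L^2}\lesssim A\|g\|_{L^2}$.

{\rm(iii)} If $m$ is admissible with constant $A$ and $\hat g$ is supported in $|\tau|\geq1$, then $\|\sup_{\rho>0}|m(\rho k)g|\|_{L^2}\lesssim A\|g\|_{H^{1/2}}$.
\end{Lemma}

\begin{proof}
For $\rho\geq1$, the symbol $\zeta(\rho k)$ is supported in two intervals of length $O(\rho^{-2})$, and its $j$-th derivative in $\tau$ is $O(\rho^{2j})$. Its kernel is therefore $O(\rho^{-2}(1+\rho^{-2}|t|)^{-2})$, which gives (i). Part (ii) follows from the embedding $H^1\subset L^\infty$ in the variable $\log\rho$ and Plancherel's theorem in $t$.

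For (iii) we may assume that $\hat g$ is supported in $\tau\geq1$, where $\tau=\jb k$, and that $m=e^{\pm iz}b(z)$. Let $\lambda,\varrho\in2^{\mathbb Z}$. Take a smooth partition of unity $\sum_\lambda\varphi(k/\lambda)=1$ with $\varphi$ supported in $[\frac12,2]$. Consider
\[
T_{\lambda\varrho}:\ g\mapsto m(\rho k)\varphi(k/\lambda)g
\]
as a map from $L^2$ to $L^2_tL^\infty(\varrho\leq\rho\leq2\varrho)$. Up to a constant, $T_{\lambda\varrho}T_{\lambda\varrho}^*$ has the convolution kernel
\[
K(t,\rho,\rho')=\int_0^\infty e^{i(t\jb k\pm(\rho-\rho')k)}\,b(\rho k)\overline{b(\rho'k)}\,\varphi(k/\lambda)^2\,\frac{k\,dk}{\jb k}.
\]
Put $z=\lambda\varrho$, $\mu=\lambda^2/\jb\lambda$, $s=\mu t$ and $k=\lambda y$. Then
\[
K=A^2\mu\min(z,z^{-1})\int e^{i(s\psi(y)+cy)}a(y)\,dy,\qquad\psi(y)=\mu^{-1}\jb{\lambda y}.
\]
Here $|c|\leq z$, and $a$ is supported in $[\frac12,2]$ and uniformly bounded in $C^2$. On this interval $\psi'\sim1$, $\psi''\sim\jb\lambda^{-2}$ and $|\psi'''|\lesssim1$. By van der Corput's lemma the integral is $O(\jb\lambda|s|^{-1/2})$. For $|s|\geq C(1+z)$, two integrations by parts show that it is $O(s^{-2})$. Hence
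\[
\int\sup_{\rho,\rho'}|K|\,dt\lesssim A^2\jb\lambda\min(z,z^{-1})(1+z)^{1/2},
\]
and Young's inequality gives
\[
\|T_{\lambda\varrho}\|\lesssim A\jb\lambda^{1/2}\min\big(\lambda\varrho,(\lambda\varrho)^{-1}\big)^{1/4}.
\]
Let $g_\lambda$ be the part of $g$ with $\lambda/2\leq k\leq2\lambda$. The square of the left side of (iii) is at most
\[
\sum_\varrho\Big(\sum_\lambda\|T_{\lambda\varrho}\|\,\|g_\lambda\|_{L^2}\Big)^2\lesssim A^2\sum_\lambda\jb\lambda\|g_\lambda\|_{L^2}^2\lesssim A^2\|g\|_{H^{1/2}}^2.\qedhere
\]
\end{proof}

\subsection{$L^2_tL^\infty_x$ and $L^\infty_tL^2_x$ Estimates}

\begin{Lemma}\label{hom}
If $s_0$ is large enough, then for every interval $I$,
\begin{align}
\|\mathcal R^{-1}e^{it\Lambda}f\|_{L^2(\R;L^\infty)}&\lesssim\|f\|_{L^2},\label{hom1}\\
\Big\|\int_Ie^{-it\Lambda}G(t)\,dt\Big\|_{L^2}&\lesssim\|\mathcal RG\|_{L^2(I;L^1)}.\label{hom2}
\end{align}
\end{Lemma}

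\begin{proof}
The two estimates are dual to each other. For $n\geq3$ we use the classical dispersive estimate \cite[Section 7.2]{Ho2}
\begin{equation}\label{disp}
\|e^{it\Lambda}f\|_{L^\infty}\lesssim\jb t^{-n/2}\|\Lambda^{2s_0}f\|_{L^1}.
\end{equation}
Since $\jb t^{-n/2}$ is integrable, \eqref{hom1} follows from the $TT^*$ argument and Young's inequality.

Let $n=2$, and expand $\hat f=\sum_{l\in\mathbb Z}c_l(k)e^{il\vartheta}$ in polar coordinates $(k,\vartheta)$. With $\tau=\jb k$ we have $k\,dk=\tau\,d\tau$, so
\[
e^{it\Lambda}f(r,\vartheta)=\sum_li^le^{il\vartheta}\,\big(J_l(rk)g_l\big)(t),\qquad\hat g_l(\tau)=1_{\tau>1}\,\tau\,c_l(k),
\]
where $J_l(z)=\frac1{2\pi}\int_0^{2\pi}e^{iz\sin\theta}e^{-il\theta}d\theta$.

The function $J_l-\delta_{l0}\zeta$ is admissible with constant $C\jb l^C$. For $z\geq1$ this is the method of stationary phase with amplitude $e^{-il\theta}$. For $z\leq2$ it holds because the function vanishes at $0$ and has derivatives bounded uniformly in $l$. So Lemma \ref{max}(iii) applies to it. The remaining term $\zeta(rk)g_0$ is estimated by Lemma \ref{max}(i) for $r\geq1$, and by the embedding $H^1(0,1)\subset L^\infty(0,1)$ in $r$ for $r\leq1$. Thus
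\[
\|e^{it\Lambda}f\|_{L^2L^\infty}\lesssim\sum_l\jb l^C\|g_l\|_{H^1}\lesssim\|\mathcal Rf\|_{L^2},
\]
by the Cauchy--Schwarz inequality in $l$.
\end{proof}

The next lemma treats the sources created by a cutoff. In two dimensions, the last term on its right side compensates for the singularity of the free resolvent.

\begin{Lemma}\label{loc}
(Localized Sources) Let $R_1\geq1$. Let $w\in C^\infty(\R^{1+n})$ vanish for $t\leq0$, and assume that $w$ and all its derivatives belong to $L^2(\R\times\{r<\rho\})$ for every $\rho$. If $f=(\Box+1)w$ is supported in $r\leq R_1$, then
\begin{equation}\label{loc1}
\|w\|_{L^2L^\infty}\leq C_{R_1}\big(\|\p^{\leq2s_0}f\|_{L^2L^2}+\|\nabla^{\leq2s_0}w\|_{L^2(\R\times\{r<3R_1\})}\big).
\end{equation}
\end{Lemma}

\begin{proof}
For $n\geq3$ this follows from Duhamel's formula, \eqref{disp} and Young's inequality. Let $n=2$, and let $Q$ be the sum of the two norms on the right. Sobolev embedding bounds the norm of $w$ in $L^2_tL^\infty(r\leq2R_1)$ by $CQ$. From now on $|x|\geq2R_1$.

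Step 1. (Isolating the logarithm) Take the Fourier transform of $e^{-\delta t}w$ in $t$ and let $\delta\to0^+$. For almost every $\tau$ we get
\[
2\pi\hat w(\tau,x)=\int K_0(\kappa|x-y|)\hat f(\tau,y)\,dy.
\]
Here $K_0$ is the modified Bessel function, $\kappa=k$ for $|\tau|<1$, and $\kappa=\pm ik$ for $\pm\tau>1$. Recall that $K_0(z)=c_0-\log z+O(|z|^2|\log z|)$ near $0$, with the corresponding bounds for derivatives. Also, $e^zK_0(z)$ is a symbol of order $-1/2$ at infinity in $\mathrm{Re}\,z\geq0$. Set
\[
\ell(\rho)=\ell(\rho,\tau)=(c_0-\log\kappa-\log\rho)\,\zeta(\rho k).
\]
On each of the three ranges of $\tau$, the difference $K_0(\kappa\rho)-\ell(\rho)$ is a function of $\rho k$. This function satisfies the hypothesis of Lemma \ref{max}(ii) for $|\tau|<1$, and it is admissible for $\pm\tau>1$.

For $\rho\geq1$ we also have $|\p_\rho\ell|+|\p_\rho^2\ell|\lesssim\rho^{-1}$, uniformly in $\tau$. The embedding $H^1(1,\infty)\subset L^\infty(1,\infty)$ in $\rho$ then gives
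\[
\big\|\sup_{\rho\geq1}|\p_\rho\ell(\rho)g|\big\|_{L^2}\lesssim\|g\|_{L^2}.
\]
Since $|x-y|\geq1$ and $\big||x-y|-|x|\big|\leq R_1$ on the support of $f$, this allows us to replace $\ell(|x-y|)$ by $\ell(|x|)$. Put $f_0(t)=\int f(t,y)\,dy$. Minkowski's inequality in $y$ yields
\begin{equation}\label{loc2}
\Big\|\sup_{|x|\geq2R_1}\big|2\pi w(\cdot,x)-\ell(|x|)f_0\big|\Big\|_{L^2}\lesssim\int\|f(\cdot,y)\|_{H^{1/2}(\R)}\,dy\lesssim Q.
\end{equation}

Step 2. (Gaining a logarithm) Evaluating \eqref{loc2} at one point with $|x|=2R_1$, we find $\|\ell(2R_1)f_0\|_{L^2}\lesssim Q$. Let $L(\tau)=\max(0,-\log k)$. Since $L\leq|\ell(2R_1)|+C$, it follows that
\begin{equation}\label{loc3}
\|(1+L)f_0\|_{L^2}\lesssim Q.
\end{equation}

Step 3. (Dyadic decomposition in $\log\rho$) For $\rho\geq1$ write
\[
\ell(\rho)f_0=\zeta(\rho k)\big[1_{k\leq1}(c_0-\log\kappa)f_0\big]-(\log\rho)\,\zeta(\rho k)f_0.
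\]
By Lemma \ref{max}(i) and \eqref{loc3}, the supremum in $\rho$ of the first term is $O(Q)$ in $L^2$. The second term is $O(\mathcal Mf_0)$ if $\log\rho\leq1$. If $2^j\leq\log\rho\leq2^{j+1}$ with $j\geq0$, then $L\geq2^j$ on the support of $\zeta(\rho k)$. The second term is then $O(2^j\mathcal M(1_{L\geq2^j}f_0))$. Finally,
\[
\sum_{j\geq0}4^j\|1_{L\geq2^j}f_0\|_{L^2}^2\lesssim\|Lf_0\|_{L^2}^2\lesssim Q^2.
\]
Hence $\|\sup_{\rho\geq1}|\ell(\rho)f_0|\|_{L^2}\lesssim Q$. Together with \eqref{loc2}, this proves \eqref{loc1}.
\end{proof}

\subsection{Normal Form}

For signs $\sigma_0,\sigma_1,\sigma_2\in\{\pm1\}$, let
\[
\Phi(\eta,\xi)=\sigma_0\jb{\xi+\eta}-\sigma_1\jb\eta-\sigma_2\jb\xi.
\]
Set $\iota=0$ if $\sigma_0=\sigma_2$ and $\iota=1$ otherwise. For a Schwartz function $v$ define
\[
B[v]=\Op(b[v]),\qquad b[v](x,\xi)=(2\pi)^{-n}\int e^{ix\cdot\eta}\,\frac{\hat v(\eta)}{\Phi(\eta,\xi)}\,d\eta.
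\]

\begin{Lemma}\label{symb}
The function $\Phi$ does not vanish. For $0\leq s\leq2$, each $S^{-\iota}$ seminorm of $\jb x^sb[v]$ is bounded by $C\|\jb x^sv\|_{W^{j,\infty}}$, where $C$ and $j$ depend only on $n$ and the seminorm.
\end{Lemma}

\begin{proof}
The function $\jb\cdot$ is $1$-Lipschitz, and $\jb\eta-|\eta|\geq(2\jb\eta)^{-1}$. If $\iota=0$, this gives $|\Phi|\geq(2\jb\eta)^{-1}$. If $\iota=1$, then $|\Phi|\geq\jb{\xi+\eta}+\jb\xi-\jb\eta$. The latter is always at least $(2\jb\xi)^{-1}$, and it is at least $\jb\xi/2$ when $\jb\xi\geq2\jb\eta$. In all cases,
\[
|\Phi|\geq\tfrac18\jb\xi^\iota\jb\eta^{-2}.
\]
Peetre's inequality gives $|\p_\xi^\alpha\p_\eta^\beta\Phi|\lesssim\jb\eta^{C_{\alpha\beta}}\jb\xi^{\iota-|\alpha|}$. When $\iota=0$ we use here the formula $\jb{\xi+\eta}-\jb\xi=\int_0^1\eta\cdot(\xi+\theta\eta)\jb{\xi+\theta\eta}^{-1}d\theta$. Therefore
\[
|\p_\xi^\alpha\p_\eta^\beta\Phi^{-1}|\lesssim\jb\eta^{C'_{\alpha\beta}}\jb\xi^{-\iota-|\alpha|}.
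\]
Given $\alpha$, take an integer $l$ so large that the inverse Fourier transform in $\eta$ of $\jb\eta^{-2l}\p_\xi^\alpha\Phi^{-1}$ is $O(\jb x^{-n-3}\jb\xi^{-\iota-|\alpha|})$. Then $\p_x^\gamma\p_\xi^\alpha b[v]$ is the convolution of this kernel with $\Lambda^{2l}\p_x^\gamma v$, and the claim follows.
\end{proof}

The operator $\Op(b)\jb x^2$ is a linear combination of the $\Op(x^\alpha\p_\xi^\beta b)$ with $|\alpha|+|\beta|\leq2$. So for $0\leq s\leq2$ we have
\begin{align}
\|\jb x^sB[v]W\|_{L^2}&\lesssim\|\jb x^sv\|_{W^{d,\infty}}\|W\|_{L^2},\label{B1}\\
\|B[v]W\|_{L^2}&\lesssim\|\jb x^2v\|_{W^{d,\infty}}\|\jb x^{-2}W\|_{L^2}.\label{B2}
\end{align}
For functions depending on $t$, the definition of $\Phi$ gives the identity
\begin{equation}\label{nf}
(\p_t-i\sigma_0\Lambda)(B[v]W)=-ivW+B[(\p_t-i\sigma_1\Lambda)v]W+B[v](\p_t-i\sigma_2\Lambda)W.
\end{equation}

In the rest of this section $v,w,w_1,w_2,f_1,f_2$ are real smooth functions with bounded support in $[0,T]\times\R^n$. We are given a sufficiently small number $M$ and a function $\omega(t)\geq0$ with
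\begin{equation}\label{om}
\|\omega\|_{L^2(0,T)}+\|\omega\|_{L^\infty(0,T)}\lesssim M.
\end{equation}
For $s\in\{1,2\}$, we say that $v$ is a \emph{coefficient of type $s$} if $(\Box+1)v=f_1+f_2$ and, for each $t$,
\begin{equation}\label{type}
\|\p^{\leq1}v\|_{W^{d,\infty}}\lesssim\omega,\qquad\|f_1\|_{W^{d,\infty}}\lesssim\omega^2,\qquad\|\jb x^sf_2\|_{W^{d,\infty}}\lesssim\omega.
\end{equation}
We split $v=v^++v^-$, where
\begin{equation}\label{split}
v^\pm=\tfrac12(v\mp i\Lambda^{-1}\p_tv),\qquad(\p_t\mp i\Lambda)v^\pm=\mp\tfrac i2\Lambda^{-1}(\Box+1)v.
\end{equation}
Put $f_j^\pm=\mp\frac i2\Lambda^{-1}f_j$. The kernel of $\Lambda^{-1}$ is integrable and decays exponentially. Hence $\|v^\pm\|_{W^{d,\infty}}\lesssim\omega$, and $f_j^\pm$ obeys the same bound as $f_j$.

\begin{Lemma}\label{normal}
(Normal Form) Let $v$ be a coefficient of type $2$, and assume $\|w\|_\E+\|(\Box+1)w\|_{L^2L^2}\lesssim M$. Then
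\begin{equation}
vw=(\p_t-i\Lambda)\mathcal B+G,\qquad\|\mathcal B(t)\|_{L^2}\lesssim\omega(t)M,\qquad\|G\|_{L^1L^2}\lesssim M^2.
\end{equation}
\end{Lemma}

\begin{proof}
Split $w$ as in \eqref{split}. Then
\[
\|w^\pm\|_{L^\infty L^2}+\|\jb x^{-2}w^\pm\|_{L^2L^2}+\|(\p_t\mp i\Lambda)w^\pm\|_{L^2L^2}\lesssim M.
\]
Apply \eqref{nf} with $\sigma_0=1$ to each product $v^{\sigma_1}w^{\sigma_2}$. Summing over the signs, we get $\mathcal B=i\sum B[v^{\sigma_1}]w^{\sigma_2}$ and
\[
G=-i\sum\Big(B[f_1^{\sigma_1}]w^{\sigma_2}+B[f_2^{\sigma_1}]w^{\sigma_2}+B[v^{\sigma_1}](\p_t-i\sigma_2\Lambda)w^{\sigma_2}\Big).
\]
Use \eqref{B2} for the middle term of $G$, and \eqref{B1} with $s=0$ for $\mathcal B$ and the other two terms. The Cauchy--Schwarz inequality in $t$ finishes the proof.
\end{proof}

\subsection{Trilinear Estimate}

For a quasilinear equation, the hypothesis on $(\Box+1)w$ in Lemma \ref{normal} costs one derivative. The following estimate does not have this loss.

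\begin{Lemma}\label{tri}
(Trilinear Estimate) Let $\widetilde P=\Box+1-\tilde h^{\mu\nu}(t,x)\p_\mu\p_\nu$. Assume that $\tilde h$ is real, smooth and symmetric with bounded support, that $\tilde h^{00}=0$, and that $\|\p^{\leq1}\tilde h\|_{W^{d,\infty}}\lesssim\omega$. Assume also
\[
\|w_j\|_\E+\|\widetilde Pw_j\|_{L^2L^2}\lesssim M,\qquad j=1,2.
\]
Let $|a|,|b|\leq1$, and let $v$ be a coefficient of type $s$. If $s=1$, suppose that $\p^b$ is one of $\p_1,\dots,\p_n$. Then
\begin{equation}\label{tri1}
\sup_{0\leq t\leq T}\Big|\int_0^t\!\!\int_{\R^n}v\,\p^aw_1\,\p^bw_2\,dx\,dt'\Big|\lesssim M^3.
\end{equation}
\end{Lemma}

\begin{proof}
Step 1. (Diagonalization) The roots in $\tau$ of the symbol of $\widetilde P$ are
\[
\tau_\pm=\tilde h^{0j}\xi_j\pm\big(\jb\xi^2+\tilde h^{jl}\xi_j\xi_l+(\tilde h^{0j}\xi_j)^2\big)^{1/2}=\pm\jb\xi+e_\pm.
\]
The symbols $e_\pm\in S^1$ are real. Those seminorms of $e_\pm$ and $\p_te_\pm$ that involve at most $d$ derivatives in $x$ are $O(\omega)$. Let $A_\pm=\Op(e_\pm)$. We have $\tau_++\tau_-=2\tilde h^{0j}\xi_j$ and $-\tau_+\tau_-=\jb\xi^2+\tilde h^{jl}\xi_j\xi_l$. By \eqref{calc}, the operator
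\[
(\p_t\mp i\Lambda-iA_\pm)(\p_t\pm i\Lambda-iA_\mp)-\widetilde P
\]
contains no time derivative and has norm $O(\omega)$ from $H^1$ to $L^2$.

Write $\p^aw_1=\sum_\pm p_\pm(\p_t\pm i\Lambda)w_1$. Here the multiplier $p_\pm\in\Op\,S^0$ is $\frac12$, $\pm(2i\Lambda)^{-1}$ or $\pm\p_j(2i\Lambda)^{-1}$, according as $\p^a$ is $\p_t$, the identity or $\p_j$. Define
\[
Y_1^\pm=p_\pm(\p_t\pm i\Lambda-iA_\mp)w_1,
\]
and define $Y_2^\pm$ in the same way from $\p^bw_2$. The commutator $[p_\pm,A_\pm]$ has norm $O(\omega)$ on $L^2$. Therefore
\begin{equation}\label{Y}
(\p_t\mp i\Lambda)Y_j^\pm=iA_\pm Y_j^\pm+G_j^\pm,\qquad\|Y_j^\pm\|_{L^\infty L^2}+\|G_j^\pm\|_{L^2L^2}\lesssim M.
\end{equation}
The differences $\p^aw_1-Y_1^+-Y_1^-$ and $\p^bw_2-Y_2^+-Y_2^-$ are $O(\omega M)$ in $L^2$. They contribute $O(M^4)$ to \eqref{tri1}. It remains to estimate the time integrals of the $L^2$ inner products $(v^{\sigma_1}Y_1^{\sigma_2},Y_2^{\sigma_0})$.

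Step 2. (Weighted bound) We claim that
\begin{equation}\label{Yw}
\|\jb x^{-s}Y_2^\pm\|_{L^2L^2}\lesssim M.
\end{equation}
The part of $Y_2^\pm$ containing $A_\mp$ is $O(M^2)$ in $L^2L^2$. If $s=2$, the rest is controlled by $\|\jb x^{-2}\p^{\leq1}w_2\|_{L^2L^2}$.

If $s=1$ and $\p^b=\p_j$, the rest equals $\frac12\p_jw_2\pm\frac1{2i}\p_ty$, where $y=\Lambda^{-1}\p_jw_2$. We have
\[
\|\jb x^{-1}y\|_{L^2H^1}\lesssim\|\jb x^{-1}\nabla w_2\|_{L^2L^2}\lesssim M.
\]
Since $\tilde h^{00}=0$, we also have $\|(\Box+1)y\|_{H^{-1}}\lesssim\|\widetilde Pw_2\|_{L^2}+\omega M$. Multiplying $(\Box+1)y$ by $\jb x^{-2}y$ and integrating by parts, we obtain
\[
\|\jb x^{-1}\p_ty\|_{L^2L^2}^2\lesssim\|\p^{\leq1}y\|_{L^\infty L^2}^2+\|\jb x^{-1}y\|_{L^2H^1}^2+\|(\Box+1)y\|_{L^2H^{-1}}^2\lesssim M^2.
\]
This proves \eqref{Yw}.

Step 3. (Integration by parts in time) Fix the signs. Write $B=B[v^{\sigma_1}]$, $Y_1=Y_1^{\sigma_2}$, $Y_2=Y_2^{\sigma_0}$, and similarly $G_1,G_2$. By \eqref{nf} and \eqref{Y},
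\begin{align}
i(v^{\sigma_1}Y_1,Y_2)={}&-\frac d{dt}(BY_1,Y_2)+(B[f_1^{\sigma_1}]Y_1,Y_2)+(B[f_2^{\sigma_1}]Y_1,Y_2)\nonumber\\
&+(BG_1,Y_2)+(BY_1,G_2)+i\big((BA_{\sigma_2}-A_{\sigma_0}^*B)Y_1,Y_2\big).\label{ibp}
\end{align}
The operator $BA_{\sigma_2}-A_{\sigma_0}^*B$ has norm $O(\omega^2)$ on $L^2$. Indeed, if $\sigma_0=\sigma_2$, its terms of order one cancel by \eqref{calc}, because $e_\pm$ is real. If $\sigma_0\neq\sigma_2$, then $B$ has order $-1$ by Lemma \ref{symb}.

Using \eqref{B1} for the other terms, we bound the time integral of \eqref{ibp} by a constant times
\[
M^2\|\omega\|_{L^\infty}+\int_0^T\Big(\omega^2M^2+\omega M\big(\|\jb x^{-s}Y_2\|_{L^2}+\|G_1\|_{L^2}+\|G_2\|_{L^2}\big)\Big)dt.
\]
This is $O(M^3)$ by \eqref{om}, \eqref{Y} and \eqref{Yw}.
\end{proof}

\section{Linear Estimates Outside of a Star-Shaped Obstacle}

\subsection{$L^2_tL^\infty_x$ Estimate}

Let $\Delta_\D$ be the Dirichlet Laplacian on $\D$. We use the following known bound, which holds outside of any nonempty smooth nontrapping obstacle in $\R^n$, $n\geq2$. For every $\psi\in C_c^\infty(\R^n)$,
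\begin{equation}\label{res}
\sup_{z\in\mathbb C\setminus[0,\infty)}\|\psi(-\Delta_\D-z)^{-1}\psi\|_{L^2(\D)\to L^2(\D)}<\infty.
\end{equation}
See \cite[Section 2]{BGT}, and \cite{Bu} for low frequencies. Star-shaped obstacles are nontrapping, so \eqref{res} applies to $\K$.

\begin{Lemma}\label{ext}
Let $g\in C_c^\infty((0,\infty)\times\overline\D)$ be supported in $r\leq R+3$. Let $y$ solve $(\Box+1)y=g$ with zero initial and boundary values. Then for each $j\geq0$,
\begin{equation}
\|Z^{\leq j}y\|_{L^2(\R^+;L^\infty(\D))}\leq C_j\|\p^{\leq j+d}g\|_{L^2(\R^+\times\D)}.
\end{equation}
\end{Lemma}

\begin{proof}
Apply Plancherel's theorem to $e^{-\delta t}y$, use \eqref{res} with $z=(\tau-i\delta)^2-1$, and let $\delta\to0^+$. This gives $\|y\|_{L^2(\R^+\times\D_\rho)}\leq C_\rho\|g\|_{L^2L^2}$ for each $\rho$. The same argument applies to the time derivatives of $y$. Elliptic regularity for $\Delta\p_t^ly=\p_t^{l+2}y+\p_t^ly-\p_t^lg$ then yields
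\begin{equation}\label{ext1}
\|\p^{\leq l}y\|_{L^2(\R^+\times\D_\rho)}\leq C_{l,\rho}\|\p^{\leq l+1}g\|_{L^2L^2},\qquad l\geq0.
\end{equation}
By Sobolev embedding, this controls $(1-\chi)y$. For $|\alpha|\leq j$, the function $Z^\alpha(\chi y)$, extended by zero, solves the Klein--Gordon equation on $\R^{1+n}$ with source $Z^\alpha(\chi g-[\Delta,\chi]y)$. We apply Lemma \ref{loc} with $R_1=R+3$, and then \eqref{ext1} with $l=j+2s_0+1$.
\end{proof}

\subsection{Energy and KSS Estimates}

Let $\beta(r)=1-cr^{-1/2}$, and put
\begin{equation}
X=C_*\p_t+\beta(r)\p_r=X^\mu\p_\mu,\qquad q=\tfrac12\p_jX^j=\tfrac{n-1}2r^{-1}-\tfrac c2\big(n-\tfrac32\big)r^{-3/2},
\end{equation}
where $C_*$ is a large constant. A computation gives
\[
-2\Delta q=(n-1)(n-3)r^{-3}+\tfrac32c\big(n-\tfrac32\big)\big(\tfrac72-n\big)r^{-7/2}.
\]
Since $r$ is bounded below on $\D$, we can fix $c>0$ so small that
\begin{equation}\label{sign}
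\beta\geq\tfrac12,\qquad-2\Delta q\geq-\delta_{n2}r^{-3}\qquad\text{on }\D.
\end{equation}

\begin{Lemma}\label{kss}
Let $P=\Box+1-h^{\mu\nu}(t,x)\p_\mu\p_\nu$, where $h$ is real, smooth and symmetric, $h^{00}=0$, and $|\p^{\leq1}h|\lesssim\omega$ with $\omega$ as in \eqref{om}. Let $w\in C^\infty([0,T]\times\overline\D)$ be real, have bounded support, and vanish on $\p\K$. Set
\[
\mathcal N[w]=\big(Pw-(\p_\mu h^{\mu\nu})\p_\nu w\big)(Xw+qw)+\tfrac12(Xh^{\mu\nu})\p_\mu w\,\p_\nu w.
\]
If $M$ is small enough, then
\begin{align}
\|w\|_\E^2\lesssim{}&\|\p^{\leq1}w(0)\|_{L^2}^2+\|Pw\|_{L^2L^2}^2+\delta_{n2}\|\jb x^{-3/2}w\|_{L^2L^2}^2\nonumber\\
&+\sup_{0\leq t\leq T}\Big|\int_0^t\!\!\int_\D\mathcal N[w]\,dx\,dt'\Big|.\label{kss1}
\end{align}
\end{Lemma}

\begin{proof}
Let $(\mathfrak g^{\mu\nu})=\mathrm{diag}(-1,1,\dots,1)+(h^{\mu\nu})$, and define
\[
J^\mu=-\mathfrak g^{\mu\nu}\p_\nu w\,(Xw+qw)+\tfrac12X^\mu\big(\mathfrak g^{\lambda\nu}\p_\lambda w\,\p_\nu w+w^2\big).
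\]
Direct differentiation gives
\begin{equation}\label{id}
\mathcal N[w]=\p_\mu J^\mu+\mathfrak g^{j\nu}\p_\nu w\,\big((\p_jX^l)\p_lw+w\,\p_jq\big).
\end{equation}
We integrate this over $[0,t]\times\D$. For large $C_*$ we have $J^0\sim|\p w|^2+w^2$. On $\p\K$ we have $w=\p_tw=0$ and $\nabla w=\mathbf n\,\p_{\mathbf n}w$. The flux out of $\D$ is therefore
\[
-\mathbf n_jJ^j=\tfrac12\beta\,\frac{x\cdot\mathbf n}r\,\mathfrak g^{jl}\mathbf n_j\mathbf n_l\,(\p_{\mathbf n}w)^2\geq0.
\]

Consider the last term of \eqref{id}. Its part containing $h$ is bounded by $C\omega|\p w|(r^{-1}|\nabla w|+r^{-2}|w|)$, whose integral is $O(M\|w\|_\E^2)$. The other part has the same integral as
\[
\beta'(\p_rw)^2+\frac\beta r\big(|\nabla w|^2-(\p_rw)^2\big)-\tfrac12(\Delta q)w^2.
\]
Let $Q$ be the right side of \eqref{kss1} plus $M\|w\|_\E^2$. From \eqref{sign} and $\beta'=\frac c2r^{-3/2}$ we obtain
\[
\|\p^{\leq1}w\|_{L^\infty L^2}^2+\|\jb x^{-3/4}\nabla w\|_{L^2L^2}^2+\delta_{n2}\|\jb x^{-3/2}\Omega w\|_{L^2L^2}^2\lesssim Q.
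\]

Extend $w$ by zero to $\K$. Since $n\neq\frac72$, Hardy's inequality gives $\|r^{-7/4}w\|_{L^2}\lesssim\|r^{-3/4}\p_rw\|_{L^2}$. Hence $\|\jb x^{-2}\nabla^{\leq1}w\|_{L^2L^2}^2\lesssim Q$. Finally, multiply $Pw$ by $\jb x^{-4}w$ and integrate by parts. In the terms containing $h$ we move one spatial derivative, which is possible because $h^{00}=0$. This gives $\|\jb x^{-2}\p_tw\|_{L^2L^2}^2\lesssim Q$. Thus $\|w\|_\E^2\lesssim Q$, and we absorb $M\|w\|_\E^2$ into the left side.
\end{proof}

\section{Global Existence of Classical Solutions to Problem \eqref{KG}}

We now prove Theorem \ref{main}, with $N=8d+16$. By the standard local theory \cite{ST2}, \cite[Section 9]{KSS2}, small smooth compatible data give a unique smooth local solution. It has bounded support on bounded time intervals, and it can be continued as long as $\|\p^{\leq N+1}u(t)\|_{L^2}$ stays small. On an interval of existence $[0,T]$, define
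\begin{gather}
\omega(t)=\|Z^{\leq3N/4}u(t)\|_{L^\infty(\D)},\qquad S=\|\omega\|_{L^2(0,T)},\nonumber\\
M_l=\sum_{|\alpha|\leq l}\|Z^\alpha u\|_\E,\qquad M=M(T)=M_N+S.
\end{gather}
Sobolev embedding gives \eqref{om}. We shall show that if $T\geq2$ and $M(T)$ is below a fixed small constant, then
\begin{equation}\label{goal}
M(T)\leq C_1\big(\varepsilon+M(T)^{3/2}\big),
\end{equation}
with $C_1$ independent of $T$.

\medskip
Step 1. (Structure of the equation) Let $P=\Box+1-h^{\mu\nu}(u,\p u)\p_\mu\p_\nu$. For $|\alpha|\leq N$, Leibniz' rule gives
\begin{equation}\label{struct}
PZ^\alpha u=Q_\alpha+R_\alpha,\qquad\|R_\alpha(t)\|_{L^2}\lesssim\omega^2M.
\end{equation}
Here $R_\alpha$ collects the terms of degree at least three, and $Q_\alpha$ is a linear combination, with constant coefficients, of products
\begin{equation}\label{prod}
Z^\gamma u\cdot\p^aZ^{\alpha'}u,\qquad|\gamma|\leq N/2+2,\quad|a|\leq1,\quad|\alpha'|\leq N.
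\end{equation}
Indeed, the term of order $|\alpha|+2$ is part of $PZ^\alpha u$. Every other product contains at most $N+3$ derivatives in total, so at most one of its factors has order above $N/2+2$. In the same way,
\begin{equation}\label{Fb}
\|PZ^\alpha u\|_{L^2}+\|Z^{\leq N-1}F\|_{L^2}\lesssim\omega M,\qquad\|Z^{\leq N/2+2+d}F\|_{L^\infty}\lesssim\omega^2.
\end{equation}
Each $\p_t^ju$ vanishes on $\p\K$. Elliptic regularity for $\Delta\p_t^ju=\p_t^{j+2}u+\p_t^ju-\p_t^jF$ gives, for $l\leq N$,
\begin{equation}\label{ell}
\|\p^{\leq l+1}u(t)\|_{L^2(\D_{R+2})}\lesssim\sum_{j\leq l}\|\p^{\leq1}\p_t^ju(t)\|_{L^2(\D_{R+3})}+\omega M.
\end{equation}

Computing the time derivatives from the equation, we find $\|\p^{\leq1}Z^{\leq N}u(0)\|_{L^2}\lesssim\varepsilon$. Apply the usual energy inequality to $\p_t^ju$ and $\chi Z^\alpha u$, and use \eqref{Fb}, \eqref{ell} and Gronwall's inequality. This shows that for small $\varepsilon$ the solution exists on $[0,2]$, and
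\begin{equation}\label{start}
M(2)\leq C_0\varepsilon.
\end{equation}

Let $\phi(x)$ be a bounded smooth real function on $\overline\D$ whose derivatives of positive order are $O(\jb x^{-s})$, where $s\in\{1,2\}$. For $|\gamma|\leq N/2+2$ we have
\begin{equation}\label{coef}
(\Box+1)(\phi\chi Z^\gamma u)=\phi\chi Z^\gamma F-[\Delta,\phi\chi]Z^\gamma u.
\end{equation}
By \eqref{Fb}, $\phi\chi Z^\gamma u$ is a coefficient of type $s$.

\medskip
Step 2. (Estimate of $S$) Let $|\alpha|\leq N-3$. Then $Z^\alpha(\chi F)$ is a sum of terms of three kinds:
\begin{itemize}
\item terms of degree at least three, which are $O(M^3)$ in $L^1L^2$;
\item quadratic terms supported in $r\leq R+2$, which are $O(SM_N)$ in $L^1L^2$;
\item constant multiples of $vw$, where $v=\chi Z^\gamma u$ and $w=\chi Z^{\alpha'}u$, with $|\gamma|\leq N/2+2$ and $|\alpha'|\leq N-1$.
\end{itemize}
In the last case $v$ is a coefficient of type $2$. Also, $(\Box+1)w=\chi Z^{\alpha'}F-[\Delta,\chi]Z^{\alpha'}u$ is $O(M)$ in $L^2L^2$. Lemma \ref{normal} therefore gives
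\begin{equation}\label{dec}
Z^\alpha(\chi F)=(\p_t-i\Lambda)\mathcal B_\alpha+G_\alpha,\quad\|\mathcal B_\alpha(t)\|_{L^2}\lesssim\omega M,\quad\|G_\alpha\|_{L^1L^2}\lesssim M^2.
\end{equation}

Let $V$ solve $(\Box+1)V=\chi F$ on $[0,T]\times\R^n$ with data $(\chi u_0,\chi u_1)$. Put $Y=(\p_t+i\Lambda)Z^\alpha V$. Then $Z^\alpha V=\Lambda^{-1}\mathrm{Im}\,Y$, $\|Y(0)\|_{L^2}\lesssim\varepsilon$, and
\[
Y(t)=\mathcal B_\alpha(t)+e^{it\Lambda}\big(Y(0)-\mathcal B_\alpha(0)\big)+\int_0^te^{i(t-t')\Lambda}G_\alpha(t')\,dt'.
\]
For the first term we use that $\mathcal R^{-1}$ maps $L^2$ to $L^\infty$. For the others we use \eqref{hom1} and Minkowski's inequality. We obtain $\|\mathcal R^{-1}Z^\alpha V\|_{L^2L^\infty}\lesssim\varepsilon+M^2$. Since $\mathcal R$ is a polynomial in $Z$ of degree at most $d-2$, it follows that
\begin{equation}\label{V}
\|Z^{\leq N-d-1}V\|_{L^2L^\infty}\lesssim\varepsilon+M^2.
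\end{equation}

The function $y=u-\chi V$ vanishes on $\p\K$ and satisfies
\[
(\Box+1)y=(1-\chi^2)F+[\Delta,\chi]V.
\]
This source and the data of $y$ are supported in $r\leq R+2$. Let $\theta(t)$ be smooth, equal to $0$ for $t\leq\frac12$ and to $1$ for $t\geq1$. By the finite speed of propagation, $g=(\Box+1)(\theta y)$ is supported in $r\leq R+3$. From \eqref{Fb}, \eqref{start} and \eqref{V},
\[
\|\p^{\leq N-d-2}g\|_{L^2([0,T]\times\D)}\lesssim\varepsilon+M^2.
\]
Extend $g$ smoothly past $t=T$ by Seeley's extension in $t$, and cut it off before $t=T+1$. Since $T\geq2$, this increases the above norm by at most a fixed factor. It does not change the solution for $t\leq T$. Lemma \ref{ext} now bounds $Z^{\leq N-2d-2}(\theta y)$ in $L^2L^\infty$.

We have $N-2d-2\geq3N/4$, and $u=\chi V+\theta y$ for $t\geq1$. Using \eqref{start} for $t\leq1$, we conclude that
\begin{equation}\label{S}
S\lesssim\varepsilon+M^2.
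\end{equation}

\medskip
Step 3. (The trilinear terms) Let $\phi$, $s$ and $\gamma$ be as in \eqref{coef}. Let $|\alpha'|,|\alpha''|\leq N$ and $|a|,|b|\leq1$, where $\p^b$ is a first order spatial derivative if $s=1$. We claim that for $t\leq T$,
\begin{equation}\label{cub}
\Big|\int_0^t\!\!\int_\D\phi\,Z^\gamma u\;\p^aZ^{\alpha'}u\;\p^bZ^{\alpha''}u\,dx\,dt'\Big|\lesssim M^3.
\end{equation}
Take $v=\phi\chi Z^\gamma u$, $w_1=\chi Z^{\alpha'}u$, $w_2=\chi Z^{\alpha''}u$ and $\tilde h=\chi_0h(u,\p u)$. The integrand differs from $v\,\p^aw_1\,\p^bw_2$ only in $\D_{R+2}$, and the difference contributes $O(\|\omega\|_{L^\infty}M^2)$. Moreover,
\[
\widetilde Pw_1=\chi PZ^{\alpha'}u+[P,\chi]Z^{\alpha'}u.
\]
This is $O(M)$ in $L^2L^2$ by \eqref{Fb}, since $[P,\chi]$ is a first order operator supported in $r\leq R+2$. The same holds for $w_2$. Lemma \ref{tri} proves \eqref{cub}.

\medskip
Step 4. (Estimate of $M_N$) For $0\leq l\leq N$ put
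\[
D_l=\delta_{n2}\|\jb x^{-3/2}Z^{\leq l}u\|_{L^2L^2}.
\]
First apply Lemma \ref{kss} to $w=\p_t^ju$, $j\leq l$. The terms of $\mathcal N[w]$ of degree at least four in $u$ contribute $O(S^2M^2)$. By \eqref{struct} and \eqref{prod}, the other terms have the form in \eqref{cub}, with $\phi$ equal to $1$, to $q$, or to one of $X^1,\dots,X^n$.

In the first two cases we can take $s=2$. In the last case $s=1$, and the term does contain a spatial derivative of $w$ as a factor. This factor comes either from $Xw$, or from $\p_\mu w\,\p_\nu w$ with $(\mu,\nu)\neq(0,0)$. Hence \eqref{cub} applies to every such term, and
\[
\sum_{j\leq l}\|\p_t^ju\|_\E\lesssim\varepsilon+M^{3/2}+D_l.
\]
By \eqref{ell}, for $p=2$ and $p=\infty$,
\begin{equation}\label{near}
\|\p^{\leq l+1}u\|_{L^p([0,T];L^2(\D_{R+2}))}\lesssim\varepsilon+M^{3/2}+D_l.
\end{equation}

Next apply Lemma \ref{kss} to $w=\chi Z^\alpha u$, $|\alpha|\leq l$. Here $Pw=\chi PZ^\alpha u+[P,\chi]Z^\alpha u$. The contribution of the commutator to \eqref{kss1} is bounded by a constant times the square of the left side of \eqref{near} with $p=2$. The other terms are treated as before, with an extra factor $\chi^2$ in $\phi$. If a derivative falls on $\chi$, then $\phi$ has compact support and we take $s=2$. Combining the result with \eqref{near}, we get
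\begin{equation}\label{Ml}
M_l\lesssim\varepsilon+M^{3/2}+D_l.
\end{equation}

It remains to bound $D_l$ when $n=2$. Set $M_{-1}=0$, and let $|\alpha|\leq l$. If $Z^\alpha$ contains a spatial derivative or $\Omega$, then $Z^\alpha u$ is a linear combination of terms $\nabla Z^{\alpha'}u$ and $\Omega Z^{\alpha'}u$ with $|\alpha'|\leq l-1$. These are controlled by $M_{l-1}$. For $2\leq j\leq l$ we use
\[
\p_t^ju=\Delta\p_t^{j-2}u+\p_t^{j-2}F-\p_t^{j-2}u.
\]
The first two terms contribute $O(M_{l-1}+M^2)$, and we repeat the argument on the third. We are left with $u$ and $\p_tu$. They contribute $O(S)$, because $\jb x^{-3/2}\in L^2(\R^2)$. Thus
\[
D_l\lesssim M_{l-1}+M^2+S.
\]
Induction on $l$ in \eqref{Ml} gives $M_N\lesssim\varepsilon+M^{3/2}+S$. Together with \eqref{S}, this proves \eqref{goal}.

\medskip
Step 5. (Continuation) Let $A=\max(C_0,C_1)$. If $\varepsilon_0$ is small enough, \eqref{goal} shows that for $T\geq2$,
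\[
M(T)\leq4A\varepsilon\quad\Longrightarrow\quad M(T)\leq2A\varepsilon.
\]
The function $M(T)$ is continuous, and $M(2)\leq A\varepsilon$ by \eqref{start}. So $M(T)\leq2A\varepsilon$ on the whole interval of existence. The solution is therefore global and satisfies \eqref{bound}.

\medskip
Step 6. (Scattering) The function $\omega$ belongs to $L^2(\R^+)$, and it is Lipschitz by \eqref{bound} and Sobolev embedding. Hence $\omega(t)\to0$ as $t\to\infty$. In particular, $\p^{\leq1}((1-\chi)u)$ tends to zero in $L^2(\D)$.

Let $U=(\p_t+i\Lambda)(\chi u)$. The decomposition \eqref{dec} does not depend on $T$. With $\alpha=0$ it gives
\[
\p_t\big(e^{-it\Lambda}(U-\mathcal B_0)\big)=e^{-it\Lambda}\big(G_0-[\Delta,\chi]u\big),\qquad t\geq0.
\]
Here $\mathcal B_0(t)\to0$ in $L^2$, $G_0\in L^1(\R^+;L^2)$, and $\mathcal R[\Delta,\chi]u\in L^2(\R^+;L^1)$. By \eqref{hom2}, $e^{-it\Lambda}U(t)$ converges in $L^2$ to a limit $U_+$. The free solution $u_+=\Lambda^{-1}\mathrm{Im}(e^{it\Lambda}U_+)$ satisfies \eqref{scat}. This completes the proof of Theorem \ref{main}.

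\end{document}
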